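# The Chatterjee–Diaconis formula for exponential random graphs holds for all parameters of size $o(n)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chatterjee and Diaconis expressed the limiting normalizing constant of an exponential random graph model with fixed parameters as the value of a variational problem over graphons. The best later mean-field estimates allow the parameters to grow like $o(\sqrt n)$, where $n$ is the number of vertices. We prove that the formula holds, with additive error tending to zero, uniformly over all parameters of size $o(n)$. The subgraphs and the signs of the parameters are arbitrary. This range cannot be enlarged. For triangle-free subgraphs we also determine the worst-case error up to a logarithmic factor.

## 1. Introduction

An exponential random graph model gives each simple graph $G$ on $n$ labeled vertices the probability
$$p_n(G)=\exp\bigl(n^2(T(G)-\psi_n(T))\bigr).\tag{1.1}$$
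In the standard case $T$ is a linear combination of subgraph densities,
$$T_\beta=\sum_{i=1}^k\beta_i\,t(H_i,\cdot),\qquad B:=1+\sum_{i=1}^k|\beta_i|.\tag{1.2}$$
The main theorem of Chatterjee and Diaconis [3, Theorem 3.1] says that, for fixed continuous $T$,
$$\psi_n(T)\longrightarrow\psi(T):=\sup_h\bigl(T(h)-I(h)\bigr).\tag{1.3}$$
Here $h$ ranges over graphons and $-I$ is the entropy.

This paper determines how fast $\beta$ may grow with $n$ if $\psi_n-\psi$ is still to tend to zero. The additive error is the relevant one: both quantities may be of order $B$, while the entropy is always bounded.

An example shows what is at stake. Put $u=2h-1$, and let triangles compete with four-cycles:
$$T(h)=\alpha\,t(C_3,u)-b\,t(C_4,u),\qquad \alpha^2\le b.\tag{1.4}$$
For this model $\psi=\frac12\log2$. The known general estimates give $\psi_n\to\frac12\log 2$ when $b=o(\sqrt n)$. Theorem 3.1 below gives it when $b=o(n)$. It is false when $\alpha=0$ and $b=cn$, for every $c>0$.

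In general a triangle or two-star with coefficient $\beta_i$ contributes about $\beta_i/n$ per copy to the exponent in (1.1). For such models, the condition $B=o(n)$ asks only that the weight of a single copy tend to zero.

Section 2 reviews earlier work. The main result is in Section 3, applications are in Section 4, and sharpness is treated in Section 5. The proofs are collected in Section 6.

## 2. Background

### 2.1. Graph limits

A graphon is a symmetric measurable function $h:[0,1]^2\to[0,1]$. Graphs are identified with their step graphons. Set
$$t(H,h)=\int\prod_{ab\in E(H)}h(x_a,x_b)\,dx,\qquad I(h)=\frac12\iint \bigl[h\log h+(1-h)\log(1-h)\bigr].$$
The first formula is also used for bounded signed kernels. Graphs $H$ without edges are allowed.

Graphons, identified when their cut distance $\delta_\square$ vanishes, form a compact metric space $\widetilde{\mathcal W}$. Let $\mathbb G(n,h)$ be the graph obtained by drawing independent uniform labels $x_i$ and joining $i,j$ independently with probability $h(x_i,x_j)$. The sampling lemma [16, Lemma 10.16] gives
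$$\mathbb E\,\delta_\square(\mathbb G(n,h),h)\le C/\sqrt{\log n}.\tag{2.1}$$

### 2.2. Growing parameters

The proof of (1.3) in [3] rests on the large deviation principle of Chatterjee and Varadhan [4] and keeps $T$ fixed. Chatterjee and Dembo [2] obtained an error bound that allows $B$ to grow up to $n^{1/8}$, apart from logarithms. Eldan [8] bounded the mean-field error using the width of the set of gradients of the Hamiltonian. Augeri [1] proved that the error is at most a constant times the Rademacher width of that set. For $n^2T_\beta$ the width is $O(Bn^{3/2})$, which gives
$$|\psi_n-\psi|\le CB/\sqrt n.$$

To our knowledge, $B=o(\sqrt n)$ is the largest range previously established for general subgraphs and signs. The width really is of order $Bn^{3/2}$ in (1.4), so a better width estimate cannot extend this range.

Sparse models have been treated under other scalings or with sign restrictions; see Cook and Dembo [5] and Kozma and Samotij [14]. For lower tails at the critical density, where naive mean-field theory needs a correction, see Kwan and Pham [15] and Jenssen, Perkins, Potukuchi and Simkin [13].

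### 2.3. The method and its sources

We reveal a small amount of information about the random graph and replace the graph by its conditional mean. This is the pinning method of Montanari [19] and Raghavendra and Tan [20]. It was applied to free energies by Jain, Koehler and Risteski [12], and with whole vertices revealed by Kozma and Samotij [14]. We also use its Gaussian form, due to Eldan [9], as interpreted by El Alaoui and Montanari [7].

Used directly, pinning loses about $B/\sqrt n$ in the value of $T_\beta$. Two further steps remove this loss.

First, correlations involving four or more vertices cost only about $B/n$. The proof uses a leave-one-out computation of the kind found in Devroye and Wagner [6].

Second, correlations on three vertices cost only a small fraction of the amount by which $T_\beta$ falls short of its maximum. The reason is that such correlations can be amplified on a small sample of vertices, and a weighted graph on the sample is again a graphon. This step uses Gaussian rounding, familiar from semidefinite programming. It also uses a variant of the noncommutative Khintchine inequality of Lust-Piquard and Pisier [17], which we prove by the truncation method of Haagerup and Musat [10].

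Together the two steps give an inequality that improves under iteration.

## 3. The main result

Fix finite simple graphs $H_1,\dots,H_k$. Throughout, $C$ and the constants in $O(\cdot)$ depend only on these graphs. Let $T_0:\widetilde{\mathcal W}\to\mathbb R$ be continuous, and let $\omega$ be a concave nondecreasing modulus of continuity for it.

**Theorem 3.1.** *Let $T=T_0+T_\beta$, $n\ge2$ and $B\le n$. Put $\rho=(B/n)^{1/50}$. Then*
$$|\psi_n(T)-\psi(T)|\le C(1+\|T_0\|_\infty)\rho+\omega\Bigl(C\rho+\frac{C}{\sqrt{\log n}}\Bigr).$$
*In particular, for every sequence $b_n=o(n)$,*
$$\sup_{\|\beta\|_1\le b_n}\bigl|\psi_n(T_0+T_\beta)-\psi(T_0+T_\beta)\bigr|\longrightarrow0.$$

The case $\beta=0$ is the theorem of Chatterjee and Diaconis. For $T_0=0$ the bound is $C(B/n)^{1/50}$.

Typical graphs can be described in the same range. Let $\widetilde F_\eta$ be the set of graphons with $T(h)-I(h)\ge\psi(T)-\eta$.

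**Theorem 3.2.** *Fix $T_0$, $\eta>0$ and $b_n=o(n)$. For all large $n$ and all $\|\beta\|_1\le b_n$, a graph $G_n$ drawn from (1.1) with $T=T_0+T_\beta$ satisfies*
$$\mathbb P\bigl(\delta_\square(G_n,\widetilde F_\eta)\ge\eta\bigr)\le e^{-\eta n^2/2}.$$

## 4. Applications

The statistic need not be linear in the subgraph densities.

**Theorem 4.1.** *Let $f_n:[0,1]^k\to\mathbb R$ be $C^2$ functions whose first and second partial derivatives are uniformly $o(n)$. Put $T_n=T_0+f_n(t(H_1,\cdot),\dots,t(H_k,\cdot))$. Then $\psi_n(T_n)-\psi(T_n)\to0$.*

The example of the introduction can be evaluated throughout the range.

**Theorem 4.2.** *In the model (1.4), $\psi=\frac12\log2$. Hence $\psi_n\to\frac12\log2$ whenever $\alpha^2\le b=o(n)$.*

## 5. Sharpness

Replacing homomorphism densities by injective homomorphism densities changes $\psi_n$ by $O(B/n)$. Theorem 3.1 therefore holds under either convention, and its range is optimal under both.

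**Theorem 5.1.** *Let $b\ge0$.*

*(a) For $T(h)=-b\,t(C_4,2h-1)$, we have $\psi_n\le\psi-b/n$.*

*(b) For $T(h)=-b\,t(K_{1,2},2h-1)$ with injective densities, we have $\psi_n\ge\psi+b/n-o(1)$ along $n\equiv1\pmod 4$.*

On expanding the products, both statistics take the form (1.2) with $B\le1+81b$.

For triangle-free subgraphs, which include all bipartite graphs, part (a) is nearly the worst case.

**Theorem 5.2.** *If every $H_i$ is triangle-free and $B\le n$, then*
$$|\psi_n(T_\beta)-\psi(T_\beta)|\le C\,\frac Bn\Bigl(1+\log\frac nB\Bigr).$$

The exponent $1/50$ in Theorem 3.1 has not been optimized. We do not know whether the rate in Theorem 5.2 holds for all subgraphs throughout the range $B\le n$.

## 6. Proofs

### 6.1. An expansion

By adding isolated vertices, assume that every $H_i$ has vertex set $[v]$ with $v\ge4$. We identify $H_i$ with its edge set.

For matrices, $\|\cdot\|$ is the operator norm, $\|\cdot\|_*$ the trace norm, $\langle\cdot,\cdot\rangle$ the entrywise inner product and $\circ$ the entrywise product. Shannon entropy is written $\operatorname{Ent}$, and $(m)_3=m(m-1)(m-2)$. We use the standard bound $\mathbb E\|Z\|^2=O(m)$ for symmetric $m\times m$ matrices whose entries are independent up to symmetry, centered, and either bounded by $1$ or standard Gaussian.

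A *weighted graph* on a set $V$ of size $m\ge v$ is a symmetric matrix $X$ with zero diagonal and entries in $[0,1]$. Write $X[U]$ for its restriction to $U$, and $X_F=\prod_{e\in F}X_e$. Define
$$P(X)=\sum_i\beta_i\operatorname{avg}X_{H_i},$$
where the average is over injective placements of $[v]$ in $V$.

The polynomial $P$ is affine in each entry. Its average over all restrictions of $X$ of a given size at least $v$ equals $P(X)$. Moreover,
$$|P(X)-T_\beta(X)|\le \frac{v^2B}m,\qquad\text{so}\qquad \Gamma(X):=\sup_hT_\beta(h)+\frac{v^2B}m-P(X)\ge0.\tag{6.1}$$

Multiplying out gives
$$P(X+Y)=\sum_i\beta_i\sum_{F\subseteq H_i}\operatorname{avg}X_{H_i\setminus F}Y_F.\tag{6.2}$$
For distinct $x,y,z$, set
$$J^X_x(y,z)=(m)_3\,\partial_{xy}\partial_{xz}P(X),\qquad K^X_x(y,z)=(m)_3\,\partial_{xy}\partial_{xz}\partial_{yz}P(X).$$
Set both equal to zero for other triples. The terms of (6.2) in which $F$ is a two-star or a triangle sum to
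$$\frac1{(m)_3}\sum_{x,y,z}\Bigl(\tfrac12J^X_x(y,z)Y_{xy}Y_{xz}+\tfrac16K^X_x(y,z)Y_{xy}Y_{xz}Y_{yz}\Bigr).\tag{6.3}$$

Define $L^X_x$ by $J^X_x=L^X_x+K^X_x\circ X$. Each of $L^X_x(y,z)$ and $K^X_x(y,z)$ is a linear combination, with total absolute coefficient $O(B)$, of averages of products of entries of $X$. In these averages three vertices are fixed at $x,y,z$, and no factor joins two fixed vertices.

**Lemma 6.1.** *For weighted graphs $X,X'$ on $V$,*
$$\frac1{(m)_3}\sum_{x,y,z}\bigl(K^X_x(y,z)-K^{X'}_x(y,z)\bigr)^2\le \frac{CB^2(1+\|X-X'\|^2)}{m^2}.$$
*The same holds for $L$.*

*Proof.* Allow non-injective placements, which changes each average by $O(1/m)$. Replace the factors one at a time. Each resulting term has a factor $(X-X')_{ab}$ in which $b$ is not one of the three fixed vertices.

Fix all vertices other than $a,b$. The remaining factors have the form $f(a)g(b)$ with $|f|,|g|\le1$. The average over $b$ is at most $|((X-X')g)_a|/m$ in absolute value. The mean square of this over $a$ is at most $\|X-X'\|^2/m^2$. Jensen's inequality finishes the proof. ∎

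### 6.2. Revealing vertices

Let $A$ be a random graph on $V=[m]$, with $m\ge8v$. A *symmetric observation* of $A$ is a random variable $O$, on whose values the permutations of $V$ act, such that the law of $(A,O)$ is permutation invariant. We identify it with the $\sigma$-field $\mathcal G$ that it generates.

For $S\subseteq V$, let $\mathcal F_S$ be generated by $\mathcal G$ and the entries $A_e$ with $e\cap S\ne\emptyset$. Put
$$W^S=\mathbb E[A\mid\mathcal F_S],\qquad Y^S=A-W^S,\qquad \mu^S_F=\mathbb E[Y^S_F\mid\mathcal F_S].$$
An index $j$ stands for $S=[j]$.

Let $\pi_j$ be the conditional law, given $\mathcal F_j$, of the graph on the last $v$ vertices. Regard it as a Euclidean vector, and set $\delta_j=\mathbb E|\pi_{j+1}-\pi_j|^2$ for $0\le j<m-v$. Since $\pi_j$ is a martingale, $\sum_j\delta_j\le1$.

Suppose that one vertex is added to a set $S$ of size $j$. By symmetry, the conditional law of the graph on any $v$ vertices outside the enlarged set changes by $\sqrt{\delta_j}$ in $L^2$. The quantities $W_e^S$ and $\mu_F^S$ on those vertices are polynomials in that law, so they change by $O(\sqrt{\delta_j})$ in $L^2$.

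Put $\eta_j=\delta_{j-1}+\delta_j+\delta_{j+1}+1/j$.

**Lemma 6.2.** *Let $H$ be a graph placed on $v$ distinct vertices outside $[j]$, where $j<m-v$. Let $\emptyset\ne F\subseteq H$.*

*(i) $\mathbb E(\mu^j_F)^2\le C\delta_j$.*

*(ii) If $1\le j\le m/2$, then $|\mathbb E\,W^j_{H\setminus F}\,\mu^j_F|\le C\eta_j$ in each of the following cases:*

* *(a) $|F|\ge3$ and $F$ is not a triangle;*
* *(b) $F=\{e,e'\}$, and there are distinct vertices $b\in e$ and $b'\in e'$ that are nonadjacent in $H$.*

*Proof.* (i) If $|F|=1$, then $\mu_F^j=0$. Otherwise choose a vertex that meets some but not all edges of $F$. By symmetry, place it at $j+1$. Write $F=D\cup F'$, where $D$ consists of the edges at that vertex and $F'=F\setminus D$. Since $Y^j_D$ is $\mathcal F_{j+1}$-measurable,
$$\mu_F^j=\mathbb E\Bigl[Y^j_D\bigl(\mathbb E[Y^j_{F'}\mid\mathcal F_{j+1}]-\mu^j_{F'}\bigr)\Bigm|\mathcal F_j\Bigr]+\mu_D^j\mu_{F'}^j.$$
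The first term is $O(\sqrt{\delta_j})$ in $L^2$. Induction on $|F|$ handles the second.

(ii) We first prove a variance estimate. Choose a vertex $b$ of $H$, a set $D$ of edges at $b$, and any $H'\subseteq H$. Place the other vertices of $H$ at the last $v-1$ vertices of $V$. For $S$ and $w\notin S$ avoiding these vertices, place $b$ at $w$ and put
$$\phi(S,w)=W^S_{H'}\,(Y^S_D-\mu^S_D).$$
This variable is bounded by $2$, is $\mathcal F_{S\cup\{w\}}$-measurable, and has conditional mean zero given $\mathcal F_S$.

For $0\le i\le m/2$, take $S=[i]$, $w=i+1$ and $w'=i+2$. Put
$$\phi_1=\phi(S\cup\{w'\},w),\quad\phi_2=\phi(S\cup\{w\},w'),\quad\phi_1^0=\phi(S,w),\quad\phi_2^0=\phi(S,w').$$
The properties just listed give $\mathbb E\phi_1\phi_2^0=\mathbb E\phi_1^0\phi_2=0$. Hence
$$\mathbb E\phi_1\phi_2+\mathbb E\phi^0_1\phi^0_2=\mathbb E(\phi_1-\phi_1^0)(\phi_2-\phi_2^0)\le C\delta_i.$$

Let $\Phi_i$ be the average of $\phi([i],w)$ over all available $w$, and let
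$$\Psi_l=\frac1l\sum_{w\le l}\phi([l]\setminus\{w\},w).$$
Expanding the squares and using symmetry gives
$$\mathbb E\Phi_i^2=\mathbb E\phi_1^0\phi_2^0+O(1/m),\qquad \mathbb E\Psi_{i+2}^2=\mathbb E\phi_1\phi_2+O(1/(i+1)).$$
Therefore
$$\mathbb E\Phi_i^2+\mathbb E\Psi_{i+2}^2\le C\Bigl(\delta_i+\frac1{i+1}\Bigr).\tag{6.4}$$

In case (a), choose $b$ of least positive degree in $F$. Let $D$ be the set of edges of $F$ at $b$, and put $F'=F\setminus D$. Then $|F'|\ge2$. This is clear if the degree is $1$. If it is $d\ge2$, then $F$ spans at least four vertices and so has at least $2d$ edges.

Place $b$ at $j+1$ and take $H'=H\setminus F$. With $\Delta=W^{j+1}-W^j$,
$$\mathbb E[Y^j_{F'}\mid\mathcal F_{j+1}]=\sum_{F''\subseteq F'}\Delta_{F''}\,\mu^{j+1}_{F'\setminus F''}.$$
Each term with $F''\ne\emptyset$ contains two factors $\Delta_e$, or one such factor and a moment covered by (i). Its $L^1$ norm is thus $O(\eta_j)$. Also $\mathbb E|\mu^j_D\mu^j_{F'}|=O(\delta_j)$. It follows that
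$$\mathbb E\,W^j_{H\setminus F}\mu_F^j=\mathbb E\bigl[\phi([j],j+1)\,\mu^{j+1}_{F'}\bigr]+O(\eta_j)=\mathbb E\bigl[\Psi_{j+1}\,\mu^{j+1}_{F'}\bigr]+O(\eta_j).$$
The second equality uses symmetry among the first $j+1$ vertices. Now apply Cauchy–Schwarz, (i) and (6.4).

In case (b), place $b,b'$ at $w,w'$. Since they are nonadjacent, $W^j_{H\setminus F}Y^j_F$ factors as
$$\Pi\cdot\phi([j],w)\cdot\phi'([j],w').$$
Here $\phi$ and $\phi'$ collect the factors at $b$ and $b'$ respectively, and $|\Pi|\le1$ involves neither vertex. Average over $w,w'$. Making the two averages independent costs $O(1/m)$. Cauchy–Schwarz and the bound on $\Phi_j$ in (6.4) complete the proof. ∎

### 6.3. The three-vertex kernels

Given a weighted graph $X$, let $A^0$ have independent Bernoulli entries with means $X_e$. Put $\xi=A^0-X$ and $\sigma_e=X_e(1-X_e)$. Let $\mathcal B_X$ be the set of symmetric matrices $\kappa$ such that
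$$|\kappa_{yz}|\le\sigma_{yz}\ \text{ for all }y,z,\qquad\sum_z\kappa_{yz}^2/\sigma_{yz}\le1\ \text{ for all }y,$$
with the convention $0/0=0$.

**Lemma 6.3.** *For every symmetric matrix $K$,*
$$\max_{\kappa\in\mathcal B_X}\langle K,\kappa\rangle\le26\,\mathbb E\|K\circ\xi\|_*.$$

*Proof.* Let $\kappa$ attain the maximum $\nu$, and put $\Xi_{yz}=\kappa_{yz}\xi_{yz}/\sigma_{yz}$. Then $|\Xi_{yz}|\le1$ and $\mathbb E\langle K\circ\xi,\Xi\rangle=\nu$.

Condition on any single entry $\xi_e$. The conditional second moments in each row of $\Xi$ sum to at most $2$, and products around four-cycles have conditional mean zero. Since
$$(\Xi^4)_{yy}=\Bigl(\sum_w\Xi_{yw}^2\Bigr)^2+\sum_{u\ne y}\Bigl(\sum_w\Xi_{yw}\Xi_{wu}\Bigr)^2,$$
we get $\mathbb E[(\Xi^4)_{yy}\mid\xi_e]\le6+4=10$.

Let $R$ be the spectral part of $\Xi$ belonging to eigenvalues of absolute value greater than $13$. Then $R^2\preceq\Xi^4/169$, so $\mathbb E[\sum_zR_{yz}^2\mid\xi_e]\le10/169$. The matrix $\kappa'=\mathbb E[\xi\circ R]$ therefore satisfies
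$$\sum_z\frac{(\kappa'_{yz})^2}{\sigma_{yz}}\le\frac{10}{169}\le\frac14,\qquad|\kappa'_{yz}|\le\frac{\sqrt{10}}{13}\,\mathbb E|\xi_{yz}|\le\frac{\sigma_{yz}}2.$$
Thus $2\kappa'\in\mathcal B_X$, and
$$\nu=\mathbb E\langle K\circ\xi,\Xi-R\rangle+\langle K,\kappa'\rangle\le13\,\mathbb E\|K\circ\xi\|_*+\nu/2.\qquad∎$$

The next lemma is the amplification step. Given a set $\mathcal S$ of pairs, let $\bar J_x$ and $\bar K_x$ be obtained from $J_x$ and $K_x$ by keeping only the entries $(y,z)$ with $xy,xz\in\mathcal S$.

**Lemma 6.4.** *Let $\varepsilon>0$ be sufficiently small, and let $X$ be a weighted graph on $m$ vertices.*

*(a) If $X_e\in[\varepsilon,1-\varepsilon]$ for all $e\in\mathcal S$, then*
$$\frac1{(m)_3}\sum_x\|\bar J^X_x\|_*\le C\Bigl(\varepsilon^3\,\Gamma(X)+\varepsilon^{-42}\frac Bm\Bigr).$$

*(b) If $X_e\in[2\varepsilon,1-2\varepsilon]$ for all $e\in\mathcal S$, then the same bound holds for*
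$$\frac1{(m)_3}\sum_x\max_{\kappa\in\mathcal B_X}\langle\bar K^X_x,\kappa\rangle.$$

*Proof.* (a) Put $a=\varepsilon^{-5}$ and $N=\lfloor a^{-5}m\rfloor$. The left side is always $O(B)$, which suffices if $N<2v$. Assume $N\ge2v$, and let $R$ be a uniform $N$-element subset of $V$.

*Step 1: a covariance matrix for each row.* Fix $x$, and write $\bar J=\bar J_x^X$. The matrix $\operatorname{sign}(\bar J)$, defined spectrally with $\operatorname{sign}(0)=0$, is a contraction. Its inner product with $\bar J$ is $\|\bar J\|_*$.

Obtain $Q$ from it by deleting the diagonal and all entries larger than $1/(3a)$ in absolute value. In each row, the deleted off-diagonal entries have absolute sum at most $3a$. Hence
$$\|Q\|\le4a,\qquad\sum_zQ_{yz}^2\le1,\qquad\langle\bar J,Q\rangle\ge\|\bar J\|_*-CBam.$$
Row $x$ of $Q$ vanishes.

Condition on $x\in R$. Let $\chi$ be the coordinate projection onto $R$. Let $D$ be the coordinate projection onto those $y$ with $a^2\sum_{w\in R}Q_{yw}^2\le1$. Put
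$$\Sigma^0=(\chi+a\chi Q\chi)^2,\qquad\Sigma^x=D\Sigma^0D.$$
Both matrices are positive semidefinite with norm at most $25a^4$. The diagonal entries of $\Sigma^x$ are at most $2$. Consequently
$$\sum_z(\Sigma^x_{yz})^2\le50a^4.\tag{6.5}$$

Let $p_r$ be the conditional probability that $r$ given vertices other than $x$ lie in $R$. Then $p_2\ge a^{-10}/C$ and $p_3\le a^{-5}p_2$. At the entries $(y,z)$ with $x,y,z$ distinct, the conditional mean of $\Sigma^0$ equals
$$2ap_2Q+a^2p_3Q^2.$$

The numbers $9a^2Q_{yw}^2$ lie in $[0,1]$, and their sum over $w\in R$ has mean at most $9a^{-3}$. Chernoff's bound holds for sampling without replacement [11, Theorem 4], and gives $\mathbb P(D_{yy}=0)\le(ea^{-3})^9$. For a unit vector $u$, it follows that
$$\mathbb E|u^{\mathsf T}(\Sigma^0-\Sigma^x)u|\le50a^4\,\mathbb E|u-Du|\le Ca^{-19/2}.$$
Since $\bar J$ vanishes on the diagonal and $a$ is large, we conclude that
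$$\begin{aligned}p_2^{-1}\bigl\langle\bar J,\mathbb E[\Sigma^x\mid x\in R]\bigr\rangle&\ge(2a-16a^{-1}-Ca^{1/2})\|\bar J\|_*-CBa^2m\\&\ge a\|\bar J\|_*-CBa^2m.\end{aligned}\tag{6.6}$$

*Step 2: rounding.* Given $R$, take independent centered Gaussian vectors $g^x$, $x\in R$. Let $g^x$ have all variances equal to $2$ and off-diagonal covariances $\Sigma^x_{yz}$. For distinct $x,y\in R$, put
$$U_{xy}=\tfrac\varepsilon2\,\mathbf 1_{\{xy\in\mathcal S\}}\,(\sin g^x_y+\sin g^y_x).$$
Then $X[R]+U$ is a weighted graph.

For distinct $y_1,\dots,y_r$, with $\mathrm i=\sqrt{-1}$,
$$\mathbb E\Bigl[\prod_{l=1}^r\sin g^x_{y_l}\Bigm|R\Bigr]=(2\mathrm ie)^{-r}\sum_{s\in\{\pm1\}^r}s_1\cdots s_r\exp\Bigl(-\sum_{l<l'}s_ls_{l'}\Sigma^x_{y_ly_{l'}}\Bigr).$$
This vanishes for odd $r$. For $r=2$ it equals $e^{-2}\sinh\Sigma^x_{y_1y_2}$. For $r\ge4$ the constant and linear Taylor terms cancel, so it is $O(\max_{l<l'}(\Sigma^x_{y_ly_{l'}})^2)$.

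Expand $P(X[R]+U)$ by (6.2), and expand each $U_F$ by assigning every edge to one of its endpoints. Conditional expectations factor over the vertices. Apart from the empty set and the linear part of the two-star terms, every surviving term is at most quadratic in the off-diagonal covariances. By (6.5),
$$\mathbb E[P(X[R]+U)\mid R]=P(X[R])+\frac{\varepsilon^2}{8e^2(N)_3}\sum_{x\in R}\bigl\langle\bar J_x^{X[R]},\Sigma^x\bigr\rangle+O\Bigl(\frac{Ba^4}N\Bigr).$$

Given $x,y,z\in R$, the difference $J_x^{X[R]}(y,z)-J_x^X(y,z)$ has mean square $O(B^2/N)$. Indeed, two random placements in $R$ of the remaining vertices are within total variation distance $O(1/N)$ of two independent placements in $V$. By Cauchy–Schwarz and (6.5), replacing $\bar J^{X[R]}$ by $\bar J^X$ costs $O(Ba^2/N)$ in expectation.

Now average over $R$. Use (6.6), the identity $Np_2/m=(N)_3/(m)_3$, and (6.1) on $N$ vertices. The result is
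$$\sup_hT_\beta(h)\ge P(X)+\frac{\varepsilon^2a}{8e^2(m)_3}\sum_x\|\bar J^X_x\|_*-\frac{CBa^9}m.$$
Substituting $a=\varepsilon^{-5}$ proves (a).

(b) Put $X'=X+\xi/2$. Both $X$ and $X'$ satisfy the hypothesis of (a). Since $P$ is affine in each entry, $\mathbb E\Gamma(X')=\Gamma(X)$. We have
$$\bar J_x^{X'}=\bar J_x^X+\tfrac12\bar K^X_x\circ\xi+E_x,$$
where $E_x$ is the corresponding restriction of $L_x^{X'}-L_x^X+(K_x^{X'}-K_x^X)\circ X'$.

By Lemma 6.1 and $\mathbb E\|\xi\|^2=O(m)$, the entries of the matrices $E_x$ have overall mean square $O(B^2/m)$. The trace norm is at most $\sqrt m$ times the Frobenius norm, so
$$\frac1{(m)_3}\sum_x\mathbb E\|E_x\|_*=O(B/m).$$
Apply (a) to $X$ and $X'$, and then apply Lemma 6.3. ∎

### 6.4. One round of observation

**Proposition 6.5.** *There are constants $\varepsilon_*>0$ and $C_0\ge2$ with the following property. Let $1/n\le\varepsilon\le\varepsilon_*$. Let $A$ be a random graph on a set $V$ with $n/2\le|V|\le n$, and let $\mathcal G$ be a symmetric observation. Suppose that $X=\mathbb E[A\mid\mathcal G]$ satisfies $\mathbb E\|A-X\|^2\le2C_0n/\varepsilon$.*

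*Then there are a deterministic set $V'\subseteq V$ with $|V\setminus V'|\le4\varepsilon n$ and a symmetric observation $\mathcal F$ of $A'=A[V']$ such that $W=\mathbb E[A'\mid\mathcal F]$ satisfies*
$$\mathbb E\|A'-W\|^2\le C_0n/\varepsilon,\tag{6.7}$$
$$\operatorname{Ent}(A'\mid\mathcal F)\ge\operatorname{Ent}(A\mid\mathcal G)-Cn^2\varepsilon\log(1/\varepsilon),\tag{6.8}$$
$$\mathbb EP(A')-\mathbb EP(W)\le C\varepsilon\,\mathbb E\Gamma(X)+C\varepsilon^{-44}B/n.\tag{6.9}$$

*Proof.* Number the vertices of $V$ from $1$. Put
$$s=\lceil\varepsilon n\rceil,\qquad V'=V\setminus[2s],\qquad\mathcal S=\{e:2\varepsilon\le X_e\le1-2\varepsilon\}.$$
Independently of each other and of everything else, choose $\tau$ uniformly in $[\varepsilon,2\varepsilon]$, choose $j$ uniformly in $\{s,\dots,2s-1\}$, and choose standard Gaussians $Z_e$. Let $\mathcal F$ be generated by $\mathcal G$ and the following data:

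1. the entries $A_e$ with $e\notin\mathcal S$;
2. $\tau$ and all the numbers $o_e=\sqrt\tau A_e+Z_e$;
3. $j$ and the entries $A_e$ with $e\cap[j]\ne\emptyset$.

*Entropy.* Given $\mathcal G$, the first item has entropy $O(n^2\varepsilon\log(1/\varepsilon))$. The second carries information at most $\frac12\log(1+2\varepsilon)$ per pair. All the edges meeting $[2s]$ together have entropy $O(\varepsilon n^2)$. The chain rule gives (6.8).

*The Gaussian observation.* From now on, restrict all matrices to $V'$ and put $m=|V'|$. By symmetry this changes $\mathbb E\Gamma(X)$ by $O(B/n)$. Write $Y=A'-W$ and $\mu_F=\mathbb E[Y_F\mid\mathcal F]$.

The identity $\sqrt\tau\,Y=\mathbb E[Z\mid\mathcal F]-Z$ gives (6.7) with an absolute constant $C_0$. It also gives, for every $x$,
$$\bigl\|\bigl(\mathbb E[Y_{xy}Y_{xz}\mid\mathcal G]\bigr)_{y,z}\bigr\|\le1/\varepsilon.\tag{6.10}$$

For deterministic $\tau$, and conditionally on the other observations, the stochastic localization identity [7, 9] reads
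$$\frac d{d\tau}\mathbb EW_e^2=\sum_f\mathbb E\bigl[\operatorname{Cov}(A_e,A_f\mid\mathcal F)^2\bigr].$$
Integrating over $[\varepsilon,2\varepsilon]$ gives, for every $e$,
$$\sum_{f\ne e}\mathbb E[\mu_{\{e,f\}}^2\mid\mathcal G]\le1/\varepsilon.\tag{6.11}$$

Bayes' formula gives $\partial^2W_e/\partial o_f\partial o_g=\tau\mu_{\{e,f,g\}}$ for distinct $e,f,g$. By Gaussian integration by parts,
$$\theta_x(y,z):=\mathbb E[\mu_{\{xy,xz,yz\}}\mid\mathcal G]=\mathbb E[\tau^{-1}W_{xy}Z_{xz}Z_{yz}\mid\mathcal G].$$
As $z$ varies, the products $Z_{xz}Z_{yz}$ are orthonormal given $\mathcal G$. Bessel's inequality yields
$$\sum_z\theta_x(y,z)^2\le\varepsilon^{-2}.\tag{6.12}$$

*Terms on four or more vertices.* Expand $\mathbb EP(W+Y)-\mathbb EP(W)$ by (6.2). The terms with $|F|=1$ vanish.

The $\sigma$-field generated by $\mathcal G$ and items 1 and 2 is a symmetric observation on $V$, so Lemma 6.2 applies to it. The average of $\eta_j$ over our choice of $j$ is at most $4/s$. Hence
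$$\mathbb E\mu_F^2\le \frac C{\varepsilon n}\qquad(F\ne\emptyset),\tag{6.13}$$
and the terms in which $|F|\ge3$ and $F$ is not a triangle contribute $O(B/(\varepsilon n))$.

By (6.11), the average of $\mathbb E\mu_{\{e,f\}}^2$ over disjoint $e,f$ is $O(1/(\varepsilon n^2))$. Pairs of disjoint edges therefore also contribute $O(B/(\varepsilon n))$.

*Terms on three vertices.* These are given by (6.3), with kernels evaluated at $W$ and with products of $Y$ replaced by the moments $\mu_F$.

Jensen's inequality gives $\mathbb E\|W-X\|^2\le2C_0n/\varepsilon$. By Lemma 6.1, (6.13) and Cauchy–Schwarz, replacing $L^W,K^W$ by $L^X,K^X$ costs $O(B/(\varepsilon n))$. This turns $J_x^W$ into $J_x^X+K_x^X\circ(W-X)$.

Also, $\mu_F=0$ unless $F\subseteq\mathcal S$. What remains is thus the expectation of
$$\frac1{(m)_3}\sum_x\Bigl(\tfrac12\bigl\langle\bar J^X_x,(\mathbb E[Y_{xy}Y_{xz}\mid\mathcal G])_{y,z}\bigr\rangle+\bigl\langle\bar K^X_x,\tfrac12\kappa_x+\tfrac16\theta_x\bigr\rangle\Bigr),\tag{6.14}$$
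where
$$\kappa_x(y,z)=\mathbb E\bigl[(W-X)_{yz}\,\mu_{\{xy,xz\}}\bigm|\mathcal G\bigr].$$
Both $\kappa_x$ and $\theta_x$ are set to zero unless $x,y,z$ are distinct.

By (6.10), the first inner product in (6.14) is at most $\|\bar J^X_x\|_*/\varepsilon$.

Given $\mathcal G$, the variable $(W-X)_{yz}$ has first absolute moment at most $2\sigma_{yz}$ and second moment at most $\sigma_{yz}$. Together with (6.11), this gives
$$|\kappa_x(y,z)|\le2\sigma_{yz},\qquad\sum_z\kappa_x(y,z)^2/\sigma_{yz}\le1/\varepsilon.$$
Hence $\varepsilon^2\kappa_x\in\mathcal B_X$.

The entries of $\theta_x$ are bounded by $1$. They vanish unless $yz\in\mathcal S$, in which case $\sigma_{yz}\ge\varepsilon$. By (6.12), $\varepsilon^2\theta_x\in\mathcal B_X$ as well.

Lemma 6.4 now bounds (6.14) by $C\varepsilon^{-2}\bigl(\varepsilon^3\Gamma(X)+\varepsilon^{-42}B/n\bigr)$. This proves (6.9). ∎

### 6.5. Proofs of the theorems

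We use the Gibbs variational principle. For every random graph $A$ on $[n]$,
$$\psi_n(T)\ge\mathbb ET(A)+n^{-2}\operatorname{Ent}(A),\tag{6.15}$$
with equality when $A$ has law (1.1).

**Proof of Theorem 3.1.** For the lower bound, take $A=\mathbb G(n,h)$. Then $\mathbb EP(A)=T_\beta(h)$. Conditioning on the labels gives $\operatorname{Ent}(A)\ge-n(n-1)I(h)$. By (2.1), (6.1) and (6.15),
$$\psi_n\ge\psi-CB/n-\omega(C/\sqrt{\log n}).\tag{6.16}$$

For the upper bound, note that $\psi_n\le\sup T+1\le\psi+1$. We may therefore assume that $\varepsilon=(B/n)^{1/45}$ is smaller than any prescribed constant. In particular, $n$ is large.

Let $A$ have law (1.1), which is permutation invariant. Put $E=\mathbb EP(A)$ and $\gamma=1+2\|T_0\|_\infty$. If $\sup T_\beta-E>\gamma$, then
$$\psi_n\le E+\|T_0\|_\infty+1+CB/n\le\psi+CB/n,$$
and we are done. So assume $\sup T_\beta-E\le\gamma$.

Put $\varepsilon_r=2^{r-l}\varepsilon$ for $0\le r\le l$, with $l$ chosen so that $1/n\le\varepsilon_0<2/n$. Start with the trivial observation and $W_0=\mathbb EA$. Then $\|A-W_0\|^2\le n^2\le C_0n/\varepsilon_0$.

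Apply Proposition 6.5 successively with $\varepsilon_1,\dots,\varepsilon_l$. This produces vertex sets $V_r$ and conditional means $W_r$. At most $8\varepsilon n$ vertices are removed in total, and (6.7) supplies the norm hypothesis for the next round. By symmetry, $\mathbb EP(A[V_r])=E$ for every $r$.

Let $d_r=\max(0,E-\mathbb EP(W_r))$. By (6.9), there is a constant $C_1\ge1$ such that
$$d_r\le C_1\varepsilon_r(\gamma+d_{r-1})+C_1\varepsilon_r^{-44}B/n.$$
Provided $2^{45}C_1\varepsilon\le1$, induction gives
$$d_r\le2C_1\bigl(\gamma\varepsilon_r+\varepsilon_r^{-44}B/n\bigr).$$
The case $r=0$ follows from $d_0\le2B$.

Since $B/n=\varepsilon^{45}$, the final matrix $W=W_l$ satisfies
$$\mathbb ET_\beta(A)\le\mathbb ET_\beta(W)+C\gamma\varepsilon.$$
Summing (6.8) and using subadditivity of entropy gives
$$n^{-2}\operatorname{Ent}(A)\le-\mathbb EI(W)+C\varepsilon\log(1/\varepsilon).$$
Finally, deleting $8\varepsilon n$ vertices moves a graph by $O(\varepsilon)$ in cut distance. By (6.7) and $\varepsilon\ge n^{-1/45}$,
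$$\mathbb E\,\delta_\square(A,W)\le C\varepsilon+\frac{\mathbb E\|A[V_l]-W\|}{|V_l|}\le C\varepsilon.$$

Insert these three estimates into the equality case of (6.15). Since $T(W)-I(W)\le\psi$ and $\omega$ is concave,
$$\psi_n\le\psi+C\gamma\varepsilon\log(1/\varepsilon)+\omega(C\varepsilon).$$
As $\varepsilon\log(1/\varepsilon)\le C\rho$, the proof is complete. ∎

**Proof of Theorem 3.2.** Put $T'=T+\min\{\eta,\delta_\square(\cdot,\widetilde F_\eta)\}$. The added function vanishes on $\widetilde F_\eta$ and is at most $\eta$ elsewhere, so $\psi(T')=\psi(T)$. It is also $1$-Lipschitz. Theorem 3.1 therefore gives $\psi_n(T')-\psi_n(T)=o(1)$ uniformly in $\beta$. By Markov's inequality, the probability in question is at most
$$\exp\bigl(n^2(\psi_n(T')-\psi_n(T)-\eta)\bigr).\qquad∎$$

**Proof of Theorem 4.1.** Let $b_n=o(n)$ bound the derivatives, and let $\mathbf t$ be the vector of subgraph densities. For $q\in[0,1]^k$, put
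$$T_{n,q}=T_0+f_n(q)+\nabla f_n(q)\cdot(\mathbf t-q)-kb_n|\mathbf t-q|^2.$$
Then $T_{n,q}\le T_n$, with equality where $\mathbf t=q$. Thus $\psi(T_n)=\sup_q\psi(T_{n,q})$.

The vector $\mathbf t$ takes at most $n^C$ values on graphs with $n$ vertices. Hence
$$\psi_n(T_n)=\sup_q\psi_n(T_{n,q})+O(n^{-2}\log n).$$
A product of two densities is the density of a disjoint union, and an additive constant shifts $\psi_n$ and $\psi$ equally. So Theorem 3.1 applies to $T_{n,q}$, uniformly in $q$. ∎

**Proof of Theorem 4.2.** Let $\lambda_i$ be the eigenvalues of the kernel $u$. Since $\alpha^2\le b$,
$$T(h)=\sum_i(\alpha\lambda_i^3-b\lambda_i^4)\le\frac14\sum_i\lambda_i^2=\frac14\iint u^2.$$
Also $-I(h)\le\frac12\log2-\frac14\iint u^2$. Both bounds are equalities at $u=0$, so $\psi=\frac12\log2$. Now apply Theorem 3.1. ∎

**Proof of Theorem 5.1.** In both cases $T\le0$ on graphons, with equality at $h=1/2$. Hence $\psi=\frac12\log2$.

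(a) For a graph on $n$ vertices, $2h-1$ corresponds to a symmetric $\pm1$ matrix $U$. Thus $\operatorname{tr}U^4\ge(\operatorname{tr}U^2)^2/n=n^3$, and every graph has $T\le-b/n$.

(b) In an $(n-1)/2$-regular graph, $\sum_{y\ne x}U_{xy}=0$ for every $x$. The injective statistic therefore equals $b/(n-2)$. For $n\equiv1\pmod4$ there are $2^{n^2/2-o(n^2)}$ such graphs [18]. ∎

**Proof of Theorem 5.2.** The lower bound is (6.16), and we may assume $n\ge8v$. Let $A$ have law (1.1), put $E=\mathbb EP(A)$, and use Section 6.2 with the trivial observation.

Let $h_j=\operatorname{Ent}(A_e\mid\mathcal F_j)$ for an edge $e$ outside $[j]$. This is nonincreasing in $j$. The chain rule gives
$$\operatorname{Ent}(A)\le\sum_{j=0}^{n-2}(n-1-j)h_j.\tag{6.17}$$

Since the $H_i$ are triangle-free, Lemma 6.2(ii) covers every $F\subseteq H_i$ with $|F|\ge2$. Let $W$ be the restriction of $W^j$ to the vertices outside $[j]$. For $1\le j\le n/2$, (6.2) gives $E\le\mathbb EP(W)+CB\eta_j$. Also $-\mathbb EI(W)=h_j/2+O(1/n)$. Therefore
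$$E+h_j/2\le\psi+CB\eta_j.$$

Use this inequality for $B<j\le n/2$. For $j\le B$, use the trivial bound $E+h_j/2\le\psi+C$. Some $j\in[n/4,n/2]$ has $\eta_j=O(1/n)$, so monotonicity gives $E+h_j/2\le\psi+CB/n$ for all $j>n/2$.

Average these inequalities with the weights $(n-1-j)/\binom n2$, which sum to $1$ and are at most $2/n$. By (6.17) and $\sum_j\delta_j\le1$,
$$E+\frac{\operatorname{Ent}(A)}{n(n-1)}\le\psi+C\frac Bn\Bigl(1+\log\frac nB\Bigr).$$
The equality case of (6.15), together with (6.1), completes the proof. ∎
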